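\documentclass[pre,preprint]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\hs}{\widehat{\bm\sigma}}
\newcommand{\jc}{\langle c\rangle}

\begin{document}

\title{Exact linear hydrodynamics for a model of a confined quasi-two-dimensional granular gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The linear hydrodynamic equations for the collisional ($\Delta$) model of a confined granular gas are derived from its Boltzmann equation without any Sonine truncation. For every coefficient of normal restitution $\alpha<1$, a homogeneous steady state exists and decays faster than any Gaussian. If the conserved modes and the temperature mode of this state are nondegenerate, the Chapman-Enskog series about it converges, and so do the Sonine approximations to its coefficients. Exact expressions are given for all the coefficients through second order in the gradients, including two contributions to the energy sink that have been omitted so far. The nondegeneracy is proved for $\alpha$ close enough to unity. In that range the hydrodynamic modes dominate at long times, and the steady state is linearly stable at all wavelengths and nonlinearly stable in a periodic box of any size. The two new coefficients are also determined in the leading Sonine approximation for arbitrary $\alpha$ and temperature.
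\end{abstract}

\maketitle

\section{Introduction}
\label{s1}

A layer of grains vibrated between two close horizontal plates can remain in a homogeneous fluidized steady state. This makes it a natural system in which to examine granular hydrodynamics, since the gradients can be made small at fixed inelasticity. Brito, Risso, and Soto \cite{BRS13} proposed to describe the horizontal motion by inelastic hard disks whose normal relative speed is increased by a fixed amount $2\Delta$ in each collision. The kinetic equation and the homogeneous states of this model were studied in Refs.\ \cite{BGMB13,BMGB14}, and its shear viscosity in Ref.\ \cite{SRB14}.

The Navier-Stokes equations of the dilute gas were obtained by Brey, Buz\'on, Maynar, and Garc\'{\i}a de Soria \cite{BBMG15} with the Chapman-Enskog method. Their theory has been extended to moderate densities \cite{GBS18}, to mixtures \cite{GG26}, and to grains in a thermal bath \cite{GGG26}. It has also been used to argue that the steady state is stable \cite{BBGM16,GBS20}. A recent review is Ref.\ \cite{BSG26}.

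Three questions remain open in this body of work. First, the transport coefficients come from the leading Sonine polynomials, and it is not known whether they approximate anything well defined. The doubt is a real one, because the Sonine series breaks down for a freely cooling gas \cite{BP06}. Second, the energy equation is incomplete. The terms of second order in the gradients in the rate of change of the temperature are of the same order as the divergence of the heat flux. They were left out in Refs.\ \cite{BBMG15,GBS20} because they are small for ordinary inelastic hard spheres \cite{BDKS98}. Third, both the existence of a normal solution and its dominance at long times are assumed. The stability analyses therefore refer to truncated hydrodynamic equations and not to the Boltzmann equation.

For elastic hard spheres, the convergence of the linear Chapman-Enskog series goes back to McLennan \cite{McL65} (see also Ref.\ \cite{EP75}), and his spectral point of view is adopted here. Hydrodynamic modes of inelastic Boltzmann operators were constructed formally in Refs.\ \cite{BD05,GMT13}. Rigorous results near the elastic limit exist for stochastically heated gases \cite{MM09,Rey13,Tri16} and for freely cooling ones \cite{ALT20}. The reference states of those systems have overpopulated tails \cite{vNE98}, and do not belong to the Hilbert space in which Sonine expansions converge.

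The aim of this paper is to address the three questions for small perturbations of the steady state. The starting observation is that, for $\alpha<1$, the energy gained in a collision is bounded. As a consequence, the Hilbert space of the elastic theory can be used at any inelasticity. The steady state is constructed for all $\alpha<1$. The results on transport require one spectral condition, which is proved for weak inelasticity and remains a hypothesis otherwise.

The paper is organized as follows. Section \ref{s2} deals with the kinetic equation and its steady state. The convergence of the Chapman-Enskog series is stated in Sec.\ \ref{s3}, and the exact transport coefficients are given in Sec.\ \ref{s4}. Section \ref{s5} contains the convergence of the Sonine approximations and the explicit form of the new coefficients. Weakly inelastic collisions and stability are considered in Sec.\ \ref{s6}, and the scope of the results is discussed in Sec.\ \ref{s7}. The proofs are in Appendices \ref{apA}--\ref{apE}.

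\section{Boltzmann equation and homogeneous steady state}
\label{s2}

Consider particles of mass $m$ and diameter $\sigma$ in $d\geq2$ dimensions, with mean number density $n$. Velocities ${\bm c}$ are measured in a unit $v_0$, lengths in units of $\ell=(n\sigma^{d-1})^{-1}$, and the time $s$ in units of $\ell/v_0$. From now on $\Delta$ stands for $\Delta/v_0$, which is $\Delta^*$ in Ref.\ \cite{BBMG15}. A collision with unit vector $\hs$ occurs if $g\equiv({\bm c}_1-{\bm c})\cdot\hs>0$, and produces the velocities
\begin{equation}
\label{2.1}
{\bm c}'={\bm c}+(\beta g+\Delta)\hs,\qquad {\bm c}_1'={\bm c}_1-(\beta g+\Delta)\hs,\qquad \beta=\frac{1+\alpha}{2}.
\end{equation}
The Boltzmann equation \cite{BGMB13} is
\begin{equation}
\label{2.2}
(\partial_s+{\bm c}\cdot{\bm\nabla})F=Q(F,F),\qquad Q(f,h)=Q^+(f,h)-\nu[h]f .
\end{equation}
With $g_+=\max(g,0)$ and $\pi_d=\pi^{(d-1)/2}/\Gamma(\frac{d+1}{2})$, the gain term and the collision frequency are defined by
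\begin{gather}
\label{2.3}
\int d{\bm c}\,\psi\, Q^+(f,h)=\int d{\bm c}\,d{\bm c}_1\,d\hs\; g_+f({\bm c})h({\bm c}_1)\psi({\bm c}'),\\
\nu[h]({\bm c})=\pi_d\int d{\bm c}_1\,|{\bm c}-{\bm c}_1|\,h({\bm c}_1),
\end{gather}
where $\psi$ is any test function. Mass and momentum are conserved, whereas
\begin{equation}
\label{2.4}
c'^2+c_1'^2-c^2-c_1^2=2\Delta^2+2\alpha\Delta g-\frac{1-\alpha^2}{2}\,g^2\ \leq\ \delta\equiv\frac{2\Delta^2}{1-\alpha^2}.
\end{equation}

Let $M=\pi^{-d/2}e^{-c^2}$ and $\jc=1+c$. Three Hilbert spaces $H_+\subset H\subset H_-$ will be used, with norms
\begin{equation}
\label{2.5}
\|h\|^2=\int d{\bm c}\,\frac{|h|^2}{M},\qquad \|h\|_\pm^2=\int d{\bm c}\,\jc^{\pm1}\frac{|h|^2}{M}.
\end{equation}
A function belongs to $H$ precisely when its expansion in Hermite (or Sonine) polynomials about $M$ converges in the first of these norms. Write ${\bm\partial}=\partial/\partial{\bm c}$.

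\begin{theorem}
\label{t1}
For every $0\leq\alpha<1$ and $\Delta>0$, there is an isotropic probability density $f\in H_+$ with $Q(f,f)=0$. Every such $f$ satisfies ${\bm\partial}f\in H_+$ and
\begin{equation}
\label{2.6}
f({\bm c})\leq C_b\,e^{-bc^2}\qquad\text{for all } b>0 .
\end{equation}
In particular, its Sonine expansion about a Gaussian of any temperature converges.
\end{theorem}

The proof is given in Appendix \ref{apB}. Corrections to a Gaussian tail have been found by asymptotic arguments for a different kind of driving in Ref.\ \cite{PDSR19}.

From here on, $f$ is such a steady state, $T$ is its temperature, and $v_0=(2T/m)^{1/2}$, so that $\int d{\bm c}\,c^2f=d/2$. A small perturbation $h=F-f$, proportional to $e^{i{\bm k}\cdot{\bm r}}$, obeys
\begin{equation}
\label{2.7}
\partial_sh=(\Lambda-i{\bm k}\cdot{\bm c})h,\qquad \Lambda h=Q(f,h)+Q(h,f)\equiv-\nu h+Kh,
\end{equation}
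with $\nu=\nu[f]$. It is shown in Appendix \ref{apA} that $K$ is compact from $H_+$ to $H_-$. Hence the spectrum of $\Lambda$ in the half plane ${\rm Re}\,z>-\nu(0)$ consists of isolated eigenvalues of finite multiplicity.

\section{Chapman-Enskog solution of the linearized equation}
\label{s3}

The relative density, flow velocity, and relative temperature of the perturbation are
\begin{equation}
\label{3.1}
\rho[h]=\int d{\bm c}\,h,\qquad {\bm w}[h]=\int d{\bm c}\,{\bm c}\,h,\qquad \theta[h]=\int d{\bm c}\left(\frac{2c^2}{d}-1\right)h .
\end{equation}
They are collected in the vector ${\cal M}h=(\rho,{\bm w},\theta)$. Since $Q$ is bilinear and Galilean invariant, $\Lambda f=0$ and $\Lambda{\bm\partial}f=0$. The spectral condition mentioned in the Introduction has two parts.

\begin{enumerate}
\item[(S1)] $\Lambda$ has no null vector with vanishing mass and momentum.
\item[(S2)] $\Lambda$ has an algebraically simple eigenvalue $-\lambda$, with $0<\lambda<\nu(0)$, whose eigenfunction $\chi$ can be normalized to $\theta[\chi]=1$.
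\end{enumerate}

Condition (S1) says that zero has algebraic multiplicity $d+1$. Condition (S2) is the linear version of the homogeneous hydrodynamics on which Ref.\ \cite{BBMG15} is based. Indeed, the zeroth order distribution of that paper obeys $-\zeta^{(0)}T\partial_Tf^{(0)}=Q(f^{(0)},f^{(0)})$, where $\zeta^{(0)}$ vanishes in the steady state. Differentiation there gives $\chi=T\partial_Tf^{(0)}$ and $\lambda=T\partial_T\zeta^{(0)}$. Being simple, $\chi$ is isotropic.

A normal solution of Eq.\ (\ref{2.7}) has the form $h=\Psi({\bm k})a$, where the fields $a=(\rho,{\bm w},\theta)$ obey a closed equation $\partial_sa=G({\bm k})a$. This requires
\begin{equation}
\label{3.2}
(\Lambda-i{\bm k}\cdot{\bm c})\Psi=\Psi G,\qquad {\cal M}\Psi=1,\qquad \Psi(0)=\Psi_0\equiv(f,-{\bm\partial}f,\chi).
\end{equation}
The Chapman-Enskog method consists in solving Eq.\ (\ref{3.2}) in powers of ${\bm k}$.

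\begin{theorem}
\label{t2}
Under (S1) and (S2), the Chapman-Enskog equations have a unique solution in $H_+$ at every order. The resulting series for $\Psi({\bm k})$ and $G({\bm k})$ converge in a ball $|{\bm k}|<k_0$, and their sums solve Eq.\ (\ref{3.2}).
\end{theorem}

This is proved in Appendix \ref{apC}. If only (S1) holds, the same proof gives a convergent expansion for the conserved fields $\rho$ and ${\bm w}$ alone.

\section{Euler and Navier-Stokes transport coefficients}
\label{s4}

Up to terms of third order in the gradients, the equations $\partial_sa=Ga$ are
\begin{gather}
\label{4.1}
\partial_s\rho+{\bm\nabla}\cdot{\bm w}=0,\\
\label{4.2}
\partial_s{\bm w}+\frac12{\bm\nabla}(\rho+\theta)=\eta\left[\nabla^2{\bm w}+\frac{d-2}{d}{\bm\nabla}{\bm\nabla}\cdot{\bm w}\right],\\
\label{4.3}
\partial_s\theta+\lambda\theta+\left(\frac2d+\zeta_1\right){\bm\nabla}\cdot{\bm w}=\left(\frac{2\kappa}{d}-\zeta_T\right)\nabla^2\theta+\left(\frac{2\mu}{d}-\zeta_n\right)\nabla^2\rho .
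\end{gather}
In ordinary units, the shear viscosity and the thermal and diffusive heat conductivities are $mnv_0\ell\eta$, $nv_0\ell\kappa$, and $Tv_0\ell\mu$. The Euler coefficient $\zeta_1$ and the two new coefficients $\zeta_T$ and $\zeta_n$ come from the energy sink.

Let $\Lambda^{-1}$ be the inverse of $\Lambda$ on functions with vanishing mass and momentum. Let $\widetilde\chi[\,\cdot\,]$ be the left eigenvector for $-\lambda$, normalized by $\widetilde\chi[\chi]=1$. Define
\begin{equation}
\label{4.4}
\phi=-\frac12{\bm\partial}\cdot({\bm c}f),\qquad \tau=-\theta[\Lambda^{-1}\phi],
\end{equation}
and
\begin{equation}
\label{4.5}
\bm{\mathcal A}=(\lambda+\Lambda)^{-1}\left({\bm c}\chi+\tfrac12{\bm\partial}f\right),\quad
\bm{\mathcal B}=\Lambda^{-1}\left({\bm c}f+\tfrac12{\bm\partial}f\right),\quad
{\cal D}=\frac2d\left(\Lambda^{-1}\phi+\tau\chi\right).
\end{equation}
The first inverse exists because it acts on odd functions. The calculation in Appendix \ref{apC} gives, without approximation,
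\begin{gather}
\label{4.6}
\eta=\int d{\bm c}\,c_xc_y\,\Lambda^{-1}(c_x\partial_yf),\quad \kappa=-\int d{\bm c}\,c^2c_x{\cal A}_x,\quad \mu=-\int d{\bm c}\,c^2c_x{\cal B}_x,\\
\label{4.7}
\zeta_1=\frac2d(\lambda\tau-1),\\
\label{4.8}
\zeta_T=(\widetilde\chi-\theta)\left[\frac{{\bm c}\cdot\bm{\mathcal A}}{d}-\frac{\cal D}{2}\right],\qquad
\zeta_n=-\theta\left[(1+\lambda\Lambda^{-1})\left(\frac{{\bm c}\cdot\bm{\mathcal B}}{d}-\frac{\cal D}{2}\right)\right].
\end{gather}

Equation (\ref{4.7}) has a simple meaning. The function $\phi$ is the perturbation produced by multiplying all the velocities by a common factor, and $\theta[\phi]=1$. When homogeneous perturbations decay, $\tau=\int_0^\infty ds\,\theta[e^{s\Lambda}\phi]$ is the mean relaxation time of the temperature after such a rescaling. Thus $\zeta_1$ compares this mean time with the asymptotic one, $1/\lambda$.

The eigenvalues of $G({\bm k})$ are exact eigenvalues of $\Lambda-i{\bm k}\cdot{\bm c}$. Second order perturbation theory on Eqs.\ (\ref{4.1})--(\ref{4.3}), together with Eq.\ (\ref{4.7}), gives for the shear, sound, and energy modes
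\begin{gather}
\label{4.9}
z_\perp=-\eta k^2+O(k^4),\qquad z_\pm=\pm\frac{ik}{\sqrt2}-\frac{2(d-1)\eta+\tau}{2d}\,k^2+O(k^3),\\
\label{4.10}
z_T=-\lambda-\left(\frac{2\kappa}{d}-\zeta_T-\frac{\tau}{d}\right)k^2+O(k^4).
\end{gather}
Sound propagates at the isothermal speed and is damped by an effective bulk viscosity, as found from the hydrodynamic equations in Ref.\ \cite{BRS13}. Equation (\ref{4.9}) identifies the exact value of this viscosity as $\tau/d$. Equation (\ref{4.10}) shows that the energy mode is not obtained correctly to order $k^2$ unless $\zeta_T$ is kept.

\section{Sonine approximations}
\label{s5}

Let $V_N$ be the space of polynomials of degree at most $N$ multiplied by $M$, and let $\Pi_N$ be the orthogonal projector of $H$ onto $V_N$. The approximation of order $N$ replaces Eq.\ (\ref{2.2}) by
\begin{equation}
\label{5.1}
\partial_sF=\Pi_N\left[-{\bm c}\cdot{\bm\nabla}F+Q(F,F)\right],\qquad F\in V_N .
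\end{equation}

\begin{theorem}
\label{t3}
Assume (S1) and (S2). For all large $N$, Eq.\ (\ref{5.1}) has an isotropic steady solution $f_N$ of unit mass, with $f_N\to f$ in $H_+$. Each coefficient of the Chapman-Enskog expansion about $f_N$ converges to its exact value as $N\to\infty$. This applies in particular to $\lambda$, $\eta$, $\kappa$, $\mu$, $\zeta_1$, $\zeta_T$, and $\zeta_n$.
\end{theorem}

The proof is in Appendix \ref{apD}. The steady state expressions of Ref.\ \cite{BBMG15} correspond to retaining only the leading polynomials in this scheme, with some further simplifications in the fourth cumulant $a_2$.

The rest of this section evaluates $\zeta_T$ and $\zeta_n$ at that same level of approximation, for which no error bound is claimed. The calculation is not restricted to the steady temperature. It uses local units, so that $\Delta$ varies as $T^{-1/2}$, and $\nabla^2\theta$ and $\nabla^2\rho$ stand for $\nabla^2T/T$ and $\nabla^2n/n$. Products of gradients are discarded.

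In a homogeneous state, the rate of change of the temperature $\zeta$ and the collisional rate of change $R$ of $a_2$ are \cite{BMGB14,BBMG15}
\begin{equation}
\label{5.2}
\zeta=\omega_d\frac{A_0+A_1a_2}{d+2},\qquad R=\omega_d\frac{(4A_0+4A_1+B_1)a_2+4A_0+B_0}{2(d+2)},
\end{equation}
with $\omega_d=2^{3/2}\pi^{(d-1)/2}/[d\,\Gamma(d/2)]$. The function $B_0$ is not needed here, and
\begin{align}
A_0&=(d+2)\left[\frac{1-\alpha^2}{2}-\sqrt{\frac\pi2}\,\alpha\Delta-\Delta^2\right],\qquad A_1=\frac{d+2}{16}\left[\frac{3(1-\alpha^2)}{2}+\Delta^2\right],\nonumber\\
B_1&=\sqrt{\frac\pi2}\left[2-2d(1-\alpha)+7\alpha+3\alpha^3\right]\Delta-\frac1{16}\Big\{85+4\Delta^4-18(3+2\alpha^2)\Delta^2\nonumber\\
&\qquad-(32+87\alpha+30\alpha^3)\alpha-2d\left[6\Delta^2-(1+\alpha)(31-15\alpha)\right]\Big\}.
\label{5.3}
\end{align}
Put $\zeta_a=\partial\zeta/\partial a_2$ and $\nu_a=-\partial R/\partial a_2$.

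In the leading approximation, the part of the distribution that carries the heat flux ${\bm q}=-\kappa{\bm\nabla}\theta-\mu{\bm\nabla}\rho$ is $\frac{4}{d+2}M(c^2-\frac{d+2}{2})\,{\bm c}\cdot{\bm q}$. Its moment with $c^4{\bm c}$ equals $(d+4){\bm q}$. The second and fourth moments of the Boltzmann equation then give
\begin{equation}
\label{5.4}
\partial_s\ln T=-\zeta-\frac2d{\bm\nabla}\cdot({\bm w}+{\bm q}),\qquad \partial_sa_2=R-\left[\frac{8}{d(d+2)}-\frac{4a_2}{d}\right]{\bm\nabla}\cdot{\bm q}.
\end{equation}
Substitute the normal form
\begin{equation}
a_2=a_2^{(0)}(\Delta)+e_1{\bm\nabla}\cdot{\bm w}+e_T\nabla^2\theta+e_n\nabla^2\rho ,
\end{equation}
so that $(\zeta_1,\zeta_T,\zeta_n)=\zeta_a(e_1,e_T,e_n)$. Below, $\zeta$ is evaluated at $a_2^{(0)}$, $a'=T\partial_Ta_2^{(0)}$, and $\lambda=\frac12(\zeta-\Delta\,d\zeta/d\Delta)$. The required time derivatives are
\begin{gather*}
\partial_s^{(0)}\Delta=\frac{\zeta\Delta}{2},\qquad \partial_s^{(0)}\nabla^2\theta=-\lambda\nabla^2\theta-\zeta\nabla^2\rho,\\
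\partial_s^{(0)}{\bm\nabla}\cdot{\bm w}=\frac\zeta2{\bm\nabla}\cdot{\bm w},\qquad \partial_s^{(1)}{\bm\nabla}\cdot{\bm w}=-\frac12\nabla^2(\rho+\theta).
\end{gather*}
Equating the coefficients of each gradient in Eq.\ (\ref{5.4}) yields
\begin{equation}
\label{5.5}
\left({\cal O}+\frac\zeta2\right)e_1=\frac{2a'}{d},\qquad({\cal O}-\lambda)e_T=p\kappa+\frac{e_1}{2},\qquad{\cal O}e_n-\zeta e_T=p\mu+\frac{e_1}{2},
\end{equation}
where
\begin{equation}
{\cal O}=\frac{\zeta\Delta}{2}\frac{d}{d\Delta}+\nu_a-\zeta_aa',\qquad p=\frac{8}{d(d+2)}-\frac{4a_2^{(0)}+2a'}{d}.
\end{equation}
The first of Eqs.\ (\ref{5.5}) reproduces the equation for the Euler coefficient in Ref.\ \cite{BBMG15}. The other two are new. In the steady state $\zeta=0$, and they reduce to
\begin{equation}
\label{5.6}
\zeta_T=\frac{p\,\zeta_a\kappa+\zeta_1/2}{\nu_a-\lambda-\zeta_aa'},\qquad \zeta_n=\frac{p\,\zeta_a\mu+\zeta_1/2}{\nu_a-\zeta_aa'} .
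\end{equation}

To estimate the size of the effect, set $a_2^{(0)}=a'=0$, so that the steady value of $\Delta$ is the positive root of $A_0$. The fraction by which the sink reduces the thermal diffusivity $2\kappa/d$ is then
\begin{equation}
\label{5.7}
\frac{d\,\zeta_T}{2\kappa}\simeq\frac{4\zeta_a}{(d+2)(\nu_a-\lambda)}=\frac{3(1-\alpha)}{8(d-1)}+O\left((1-\alpha)^2\right).
\end{equation}
For $d=2$, the middle expression is about $0.06$ at $\alpha=0.8$, $0.11$ at $\alpha=0.5$, and $0.15$ at $\alpha=0$. The correction is modest, but it is of first order in $1-\alpha$. Its slope, $3/8$, exceeds the slope $17/64$ of the whole inelastic correction to the shear viscosity \cite{BBMG15}.

\section{Weakly inelastic collisions}
\label{s6}

Near the elastic limit, conditions (S1) and (S2) can be verified and the evolution can be controlled at all wavelengths. Let $\varepsilon=1-\alpha$.

\begin{theorem}
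\label{t4}
There are constants $\alpha_0<1$ and $k_1,\gamma,C>0$, depending only on $d$, such that the following holds for $\alpha_0<\alpha<1$ and any value of the unscaled velocity parameter.

(i) There is a steady state with $\|f-M\|_+\leq C\varepsilon$ that satisfies (S1) and (S2). Its Chapman-Enskog series converge for $k\leq k_1$. Moreover,
\begin{equation}
\label{6.1}
\Delta=\sqrt{\frac2\pi}\,\varepsilon+O(\varepsilon^2),\qquad\lambda=\frac{\omega_d}{2}\,\varepsilon+O(\varepsilon^2),\qquad\tau=\frac{2}{\omega_d\varepsilon}+O(1),
\end{equation}
and $\zeta_1$, $\zeta_T$, $\zeta_n$ are $O(\varepsilon)$.

(ii) For every real ${\bm k}$, the solutions of Eq.\ (\ref{2.7}) satisfy
\begin{equation}
\label{6.2}
\|h(s)\|\leq C\exp\left(-\frac{\gamma k^2s}{1+k^2}\right)\|h(0)\| .
\end{equation}
For $k\leq k_1$, there are initial fields $a_0$, linear in $h(0)$, such that
\begin{equation}
\label{6.3}
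\|h(s)-\Psi({\bm k})e^{sG({\bm k})}a_0\|\leq Ce^{-\gamma s}\|h(0)\| .
\end{equation}

(iii) Take a periodic box of any side $L$, and $j>d/2$. Let the initial perturbation have no net mass or momentum, and let $\sum_{\bm k}(1+k^2)^j\|h_{\bm k}\|^2$ be small enough. Then the nonlinear equation (\ref{2.2}) has a global solution, unique among small ones, that tends to $f$ exponentially in this norm.
\end{theorem}

The proof is in Appendix \ref{apE}. In (iii), the allowed amplitude and the decay rate depend on $L$ and $\alpha$, but $\alpha_0$ does not depend on $L$. Equation (\ref{6.3}) states that every long wavelength perturbation becomes a normal solution after a few collision times. That time stays bounded as $\alpha\to1$, whereas $1/\lambda$ diverges.

\section{Discussion and conclusions}
\label{s7}

The steady state transport coefficients of Ref.\ \cite{BBMG15} have been replaced by exact ones, and the linear energy equation has been completed to second order in the gradients. The resulting equations are the first terms of a convergent series, and their coefficients are the limits of the Sonine approximations. For weak inelasticity these statements are unconditional. In that range, the stability inferred from truncated hydrodynamics in Refs.\ \cite{BRS13,BBGM16,GBS20} has been established for the Boltzmann equation itself, including wavelengths at which hydrodynamics does not apply.

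The limits of the analysis are as follows. Theorem \ref{t1} holds for all $\alpha<1$, but conditions (S1) and (S2) have been proved only above a threshold $\alpha_0$, whose value is not provided by the argument. Below it, Theorems \ref{t2} and \ref{t3} are conditional. The theorems concern a dilute gas near its steady state. Far from the steady temperature, only the approximate Eqs.\ (\ref{5.5}) have been obtained, and the terms of the sink that are quadratic in the gradients have not been computed. The uniqueness of the steady state and the sign of the exact coefficient $\mu$ remain open. Regarding the latter, Theorem \ref{t3} implies that, if $\mu\neq0$, the Sonine approximations of high enough order give its sign correctly.

\appendix

\section{Properties of the collision operator}
\label{apA}

Throughout the appendices, $C$ and $\gamma$ are positive constants that may change from line to line. Let $x,y,x',y'$ be the components of ${\bm c},{\bm c}_1,{\bm c}',{\bm c}_1'$ along $\hs$, and let $r=\beta g+\Delta$. Then
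\begin{equation}
\label{A1}
x'=(1-\beta)x+\beta y+\Delta,\qquad y=x'+(1-\beta)g-\Delta,\qquad y'=y-r=x'-\alpha g-2\Delta .
\end{equation}
Denote by $R_\sigma h(y)$ the integral of $h$ over the plane ${\bm c}_1\cdot\hs=y$. Equation (\ref{2.3}) is equivalent to
\begin{equation}
\label{A2}
Q^+(f,h)({\bm c}')=\int d\hs\int_0^\infty dg\,g\,f({\bm c}'-r\hs)R_\sigma h(y)=\int_{r>\Delta}d{\bm c}\,\frac{g}{\beta r^{d-1}}f({\bm c})R_\sigma h(y),
\end{equation}
where ${\bm c}'-{\bm c}=r\hs$ in the last form. The use of the Radon transform to obtain compactness of a gain term is familiar from the elastic theory \cite{Wen94}. Define
\begin{equation}
{\cal N}(h)^2=\int d\hs\int dy\,(1+|y|)\,e^{y^2}|R_\sigma h(y)|^2 .
\end{equation}

\begin{lemma}
\label{l1}
Consider parameters with $\delta$ bounded, including the elastic case $\alpha=1$, $\Delta=\delta=0$.

(a) $\|Q^+(f,h)\|_-+\|\nu[h]f\|_-\leq C\|f\|_+{\cal N}(h)$ and ${\cal N}(h)\leq C\|h\|$. Also, ${\cal N}(h_j)\to0$ if $h_j\to0$ weakly in $H_+$.

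(b) If $(\alpha_j,\Delta_j)\to(\alpha,\Delta)$, and $f_j\to f$ and $h_j\to h$ weakly in $H_+$, then $Q_j^+(f_j,h_j)\to Q^+(f,h)$ strongly in $H_-$.

(c) For fixed $\alpha<1$ and $\Delta>0$, $|Q^+(f,h)({\bm c})|\leq C\jc^{1/2}e^{-c^2/2}\|f\|\,\|h\|$.
\end{lemma}

\emph{Proof of (a).} The left side of Eq.\ (\ref{2.4}) is also bounded by $2\delta-(1-\alpha^2)g^2/4$. Hence Eq.\ (\ref{A2}) gives
\begin{align}
\frac{Q^+(M,M)({\bm c}')}{M({\bm c}')}&=\frac{1}{\sqrt\pi}\int d\hs\int_0^\infty dg\,g\,e^{x'^2-x^2-y^2}\nonumber\\
&\leq C\int d\hs\int_0^\infty dg\,g\,e^{-(x'-\alpha g-2\Delta)^2-(1-\alpha^2)g^2/4}\leq C\langle c'\rangle .
\label{A3}
\end{align}
The last step uses the first term of the exponent for $\alpha\geq1/2$ and the second one otherwise. In Eq.\ (\ref{2.3}), integrate over the components of ${\bm c}_1$ normal to $\hs$ and apply the Cauchy-Schwarz inequality, with $g_+\leq\jc(1+|y|)$. This gives
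\[
\left|\int d{\bm c}\,\psi Q^+(f,h)\right|^2\leq C\|f\|_+^2\,{\cal N}(h)^2\int d{\bm c}\,|\psi|^2Q^+(M,M).
\]
The bound on $Q^+$ follows from Eq.\ (\ref{A3}) by duality. The bound on the loss term follows from $|\nu[h]|\leq C\jc{\cal N}(h)$.

Next, $|R_\sigma h|^2\leq C\int d{\bm c}_\perp|h|^2e^{c_\perp^2/2}$, and $\int d\hs\,e^{-c_\perp^2/2}\leq C\jc^{1-d}$. Therefore ${\cal N}(h)\leq C\|h\|$. In particular, the part of $h_j$ outside a ball of radius $J$ contributes at most $CJ^{-1/2}\|h_j\|_+$. For the part $u_j$ inside the ball, the Fourier slice theorem gives
\[
{\cal N}(u_j)^2\leq C_J\int d{\bm\xi}\,|{\bm\xi}|^{1-d}|\widehat u_j({\bm\xi})|^2 .
\]
This tends to zero, because $\widehat u_j$ is bounded both uniformly and in $L^2$, and tends to zero pointwise.

\emph{Proof of (b).} By (a), $h_j$ may be replaced by $h$, and $h$ may be taken smooth with compact support. Then $y$ is bounded in Eq.\ (\ref{A2}). The kernel acting on $f/\sqrt M$ in that equation carries the additional factor
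\[
e^{(x'^2-x^2)/2}\leq e^{(\delta+y^2-y'^2)/2}\leq Ce^{-r^2/4}.
\]
Since $g\leq2r$, the kernel is bounded by the integrable convolution kernel $Cr^{2-d}e^{-r^2/4}$. Restricting it to $c\leq J$ and $1/J\leq r\leq J$ therefore changes the operator from $H_+$ to $H_-$ by an amount that vanishes as $J\to\infty$, uniformly in $j$. The restricted kernels converge uniformly on a compact set, and hence in the Hilbert-Schmidt norm. This proves (b).

\emph{Proof of (c).} Use $c'^2\leq c^2+y^2+\delta$ and the Cauchy-Schwarz inequality in the first form of Eq.\ (\ref{A2}). For the factor containing $f$, one has $g\,dg\,d\hs\leq4\Delta^{2-d}d{\bm c}$. For the factor containing $h$, Eq.\ (\ref{A1}) gives $g\,dg\leq C\langle c'\rangle(1+|y|)\,dy$. The two factors are bounded by $C\|f\|$ and $C\langle c'\rangle^{1/2}{\cal N}(h)$, respectively. \hfill$\square$

\medskip
Parts (a) and (b) show that
\[
Kh=Q^+(f,h)+Q^+(h,f)-\nu[h]f
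\]
is compact from $H_+$ to $H_-$. They also show that $K$, and hence $\Lambda$, depends continuously in operator norm on $\alpha$, $\Delta$, and $f\in H_+$. Otherwise there would be unit vectors $h_j$ with $\|(K_j-K)h_j\|_-$ bounded below, and a weakly convergent subsequence would contradict the lemma.

For an isotropic probability density with moments $m_l=\int d{\bm c}\,c^lf$, the inequality $|{\bm c}-{\bm c}_1|+|{\bm c}+{\bm c}_1|\geq2\max(c,c_1)$ gives
\begin{equation}
\label{A4}
\pi_d\max(c,m_1)\leq\nu({\bm c})\leq\pi_d(c+m_1),\qquad\nu(0)=\pi_dm_1 .
\end{equation}
Thus $z+\nu:H_+\to H_-$ is invertible for ${\rm Re}\,z>-\nu(0)$, and $z-\Lambda$ is a compact perturbation of it that is invertible for large $z$. The analytic Fredholm theorem gives the description of the spectrum stated in Sec.\ \ref{s2}.

\section{Existence and decay of the steady state}
\label{apB}

Fix $\alpha<1$ and $\Delta>0$. Let ${\cal K}$ be the closed convex set of isotropic probability densities in $H_+$. Define $\Phi(f)$ as $Q^+(f,f)/\nu[f]$, normalized to unit mass. By Lemma \ref{l1} and Eq.\ (\ref{A4}), $\Phi:{\cal K}\to{\cal K}$ takes weakly convergent sequences into strongly convergent ones. By mass conservation, its fixed points are steady states.

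Choose a bounded $f_0\in{\cal K}$ supported in the unit ball. The Leray-Schauder alternative \cite{GD03} states that $\Phi$ has a fixed point if the solutions of $f=t\Phi(f)+(1-t)f_0$, with $0\leq t\leq1$, are bounded in $H_+$. Multiplying this equation by $\nu=\nu[f]$ and using the mass balance puts it in the form
\begin{equation}
\label{B1}
\nu f=uQ^+(f,f)+(1-u)\overline\nu F_0,\qquad0\leq u\leq1 .
\end{equation}
Here $\overline\nu=\int\nu f\leq2\pi_dm_1$, and $F_0=\nu f_0/\int\nu f_0\leq Cf_0$. The required bound is obtained in three steps.

\emph{Third moment.} Multiply Eq.\ (\ref{B1}) by $c^2$ and integrate, to get
\[
(1-u)\int\nu c^2f-u\int c^2Q(f,f)\leq Cm_1 .
\]
The first integral is at least $\pi_dm_3$. By Eq.\ (\ref{2.4}) and Jensen's inequality, $-\int c^2Q\geq\gamma m_3-C(1+m_2)$. Hence $m_3\leq C$.

\emph{Gaussian moments.} Choose $\beta/(2-\beta)<\xi<\xi_1<1$. Since $(1-\beta)^2+\beta^2/\xi<1$, the Cauchy-Schwarz inequality applied to $x'$ in Eq.\ (\ref{A1}) gives
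\begin{equation}
\label{B2}
c'^2\leq c^2+\xi c_1^2+C\Delta^2 .
\end{equation}
Let $E(b)=\int e^{bc^2}f$. The claim is that
\begin{equation}
\label{B3}
b\leq b_0\ \text{ and }\ E(b)\leq A\quad\Longrightarrow\quad E(b/\xi_1)\leq A',
\end{equation}
where $A'$ does not depend on $f$, $u$, or $b$.

To prove it, rescale the velocities so that $b=1$. The rescaled $\Delta$, and the mass and support of the source in Eq.\ (\ref{B1}), remain bounded. Put $W=e^{c^2/\xi_1}$ and
\[
I({\bm c})=\int d{\bm c}_1\,d\hs\;g_+f({\bm c}_1)\frac{W({\bm c}')}{W({\bm c})} .
\]
By Eq.\ (\ref{B2}), the region $c_1>J$ contributes at most $\pi_d\jc/2$ for some $J$ determined by $A$. For $c_1\leq J$, Eq.\ (\ref{A1}) and $1-\beta\leq1/2$ give $c'^2-c^2\leq C-x^2/2$, so this region contributes at most a constant. It follows that $\nu-I\geq\pi_dc/2-C$, and therefore $W(\nu-I)\geq W-C$.

Now test Eq.\ (\ref{B1}) with $W_N=\min(W,N)$. Since $u\leq1$,
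\[
\int d{\bm c}\,f({\bm c})\left[\nu W_N({\bm c})-\int d{\bm c}_1\,d\hs\;g_+f({\bm c}_1)W_N({\bm c}')\right]\leq C .
\]
The bracket is nonnegative where $W\geq N$, and is at least $W(\nu-I)$ elsewhere. Letting $N\to\infty$ proves Eq.\ (\ref{B3}).

Because $f\in H$, $E(b)$ is finite for $b<1/2$, and then for all $b$ by Eq.\ (\ref{B3}). To make the bounds uniform, define $b_*$ by $E(b_*)=2$. If $b_*\leq1$, then $E(b_*/\xi_1)\leq A'$. Integrate the elementary inequality $e^X-1\leq CX+e^{X/\xi_1}/(2A')$ against $f$, with $X=b_*c^2$. The result is $1/2\leq Cb_*m_2$, so $b_*$ is bounded below. Iterating Eq.\ (\ref{B3}) gives $E(b)\leq C_b$ for every $b$.

\emph{Uniform bound.} For an isotropic function $U\geq0$,
\[
R_\sigma U(y)=C\int_0^\infty dv\,v^{d-2}\,U\big(\sqrt{y^2+v^2}\big).
\]
Splitting the integral at $v_1$ bounds it by $C(v_1^{d-1}\|U\|_{L^\infty}+v_1^{-1}\|U\|_{L^1})$. Optimization gives
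\[
R_\sigma U\leq C\|U\|_{L^\infty}^{1/d}\|U\|_{L^1}^{1-1/d}.
\]
Let $B=\|\nu f\|_{L^\infty}$, which is finite by Lemma \ref{l1}(c). In the second form of Eq.\ (\ref{A2}), use $r>\Delta$ and $g\leq c+|y|$. Together with Eq.\ (\ref{A4}), this gives
\[
Q^+(f,f)\leq C\sup_y\,(m_1+|y|)R_\sigma f(y)\leq C\sup_yR_\sigma(\nu f)(y)\leq CB^{1/d}m_1^{1-1/d}.
\]
Equation (\ref{B1}) now implies $B\leq CB^{1/d}m_1^{1-1/d}+Cm_1$. Hence $B\leq Cm_1$, and $f\leq B/(\pi_dm_1)\leq C$.

The last two steps give $\int e^{bc^2}f^2\leq C_b$ for every $b$. This is the required bound in $H_+$, and existence follows. The same estimates, with $u=1$, hold for every steady state in ${\cal K}$. Such a state therefore belongs to $H$ for every choice of $v_0$, and Lemma \ref{l1}(c) yields Eq.\ (\ref{2.6}).

It remains to show that ${\bm\partial}f\in H_+$. Let $D_t=f({\bm c}+t{\bm e})-f({\bm c})$, with ${\bm e}$ a unit vector. By Eq.\ (\ref{2.6}), $D_t\to0$ in $H_+$ as $t\to0$. Galilean invariance gives $\Lambda D_t=-Q(D_t,D_t)$, which is $o(\|D_t\|_+)$ in $H_-$.

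Suppose that $\|D_t/t\|_+\to\infty$ along a sequence. Since $D_t/t$ converges as a distribution, $U_t=D_t/\|D_t\|_+$ tends weakly to zero. Compactness of $K$ then gives $\nu U_t=KU_t-\Lambda U_t\to0$ in $H_-$, contradicting $\|U_t\|_+=1$. Thus $D_t/t$ is bounded. Its weak limit ${\bm e}\cdot{\bm\partial}f$ belongs to $H_+$ and is annihilated by $\Lambda$.

\section{Chapman-Enskog solution}
\label{apC}

Let $\Gamma$ consist of small circles around $0$ and $-\lambda$. Multiplication by ${\bm c}$ is bounded from $H_+$ to $H_-$. By the Neumann series, the projector \cite{Kato}
\begin{equation}
\label{C1}
P({\bm k})=\frac{1}{2\pi i}\oint_\Gamma dz\,(z-\Lambda+i{\bm k}\cdot{\bm c})^{-1}
\end{equation}
is therefore an analytic function of small complex ${\bm k}$, with values in the bounded operators from $H_-$ to $H_+$. Its rank is $d+2$, and the range of $P(0)$ is spanned by $\Psi_0$. Since ${\cal M}\Psi_0=1$, the functions
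\begin{equation}
\label{C2}
\Psi=P\Psi_0\,({\cal M}P\Psi_0)^{-1},\qquad G={\cal M}(\Lambda-i{\bm k}\cdot{\bm c})\Psi
\end{equation}
are analytic near ${\bm k}=0$ and solve Eq.\ (\ref{3.2}).

Suppose that two formal solutions first differ at some order, by $(\delta\Psi,\delta G)$. Then
\[
\Lambda\,\delta\Psi-\delta\Psi\,G(0)=\Psi_0\,\delta G,\qquad{\cal M}\,\delta\Psi=0 .
\]
The matrix $G(0)$ is diagonal, with entries $0$ and $-\lambda$, and neither belongs to the spectrum of $\Lambda$ on the range of $1-P(0)$. Hence $[1-P(0)]\delta\Psi=0$. The condition ${\cal M}\delta\Psi=0$ then forces $\delta\Psi=0$, and so $\delta G=0$. This proves Theorem \ref{t2}.

To identify the coefficients, take moments of Eq.\ (\ref{2.7}) in real space. This gives Eq.\ (\ref{4.1}) and
\begin{equation}
\label{C3}
\partial_s{\bm w}=-\frac12{\bm\nabla}(\rho+\theta)-{\bm\nabla}\cdot{\sf P},\qquad\partial_s\theta=-\frac2d{\bm\nabla}\cdot({\bm w}+{\bm q})-Z[h],
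\end{equation}
where
\[
{\sf P}=\int d{\bm c}\left({\bm c}{\bm c}-\frac{c^2}{d}{\sf I}\right)h,\qquad{\bm q}=\int d{\bm c}\left(c^2-\frac{d+2}{2}\right){\bm c}\,h,\qquad Z[h]=-\theta[\Lambda h].
\]
The zeroth order solution $h^{(0)}=\rho f-{\bm w}\cdot{\bm\partial}f+\theta\chi$ gives ${\sf P}=0$, ${\bm q}=0$, and $Z=\lambda\theta$. The first order equation is
\[
(\partial_s^{(0)}-\Lambda)h^{(1)}=-({\bm c}\cdot{\bm\nabla}+\partial_s^{(1)})h^{(0)},\qquad\partial_s^{(0)}\theta=-\lambda\theta .
\]
By isotropy,
\[
h^{(1)}=\bm{\mathcal A}\cdot{\bm\nabla}\theta+\bm{\mathcal B}\cdot{\bm\nabla}\rho+{\cal C}_{ij}\nabla_iw_j+{\cal D}\,{\bm\nabla}\cdot{\bm w},
\]
with ${\cal C}$ traceless, and $\zeta_1=Z[{\cal D}]$. Matching the gradients gives the first two of Eqs.\ (\ref{4.5}) and
\begin{equation}
\label{C4}
\Lambda{\cal C}_{ij}=-c_i\partial_jf+\frac{\delta_{ij}}{d}\,{\bm c}\cdot{\bm\partial}f,\qquad\Lambda{\cal D}=\frac2d\phi-\left(\frac2d+\zeta_1\right)\chi .
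\end{equation}
All the sources have zero mass and momentum. Inverting the last equation and imposing $\theta[{\cal D}]=0$ gives Eq.\ (\ref{4.7}) and the stated form of ${\cal D}$. Substitution of $h^{(1)}$ into ${\sf P}$ and ${\bm q}$ gives Eqs.\ (\ref{4.6}).

At second order,
\[
(\partial_s^{(0)}-\Lambda)h^{(2)}=-({\bm c}\cdot{\bm\nabla}+\partial_s^{(1)})h^{(1)}-\partial_s^{(2)}h^{(0)} .
\]
Only the isotropic part of $h^{(2)}$ contributes to $Z$. It has the form ${\cal E}\nabla^2\theta+{\cal F}\nabla^2\rho$, so that $\zeta_T=Z[{\cal E}]$ and $\zeta_n=Z[{\cal F}]$. Write $D_\theta=2\kappa/d-\zeta_T$ and $D_\rho=2\mu/d-\zeta_n$. Using $\partial_s^{(1)}{\bm\nabla}\cdot{\bm w}=-\frac12\nabla^2(\rho+\theta)$, one finds
\begin{equation}
\label{C5}
(\lambda+\Lambda){\cal E}=\frac{{\bm c}\cdot\bm{\mathcal A}}{d}-\frac{\cal D}{2}+D_\theta\chi,\qquad\Lambda{\cal F}=\frac{{\bm c}\cdot\bm{\mathcal B}}{d}-\frac{\cal D}{2}+D_\rho\chi .
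\end{equation}
Applying $\widetilde\chi$ to the first equation determines $D_\theta$. Inverting the second and imposing $\theta[{\cal F}]=0$ determines $D_\rho$. Since
\[
\theta[{\bm c}\cdot\bm{\mathcal A}]=-2\kappa,\qquad\theta[{\bm c}\cdot\bm{\mathcal B}]=-2\mu,\qquad\theta[{\cal D}]=0,
\]
the results are Eqs.\ (\ref{4.8}).

\section{Convergence of the Sonine approximations}
\label{apD}

The argument follows the standard theory of Galerkin approximations \cite{BRR80}. For $z$ on or inside $\Gamma$ and small complex ${\bm k}$, the operator $B=z+\nu+i{\bm k}\cdot{\bm c}$ is coercive on $H_+$. Let $B_N^{-1}S$ be the solution $h\in V_N$ of $\Pi_N(Bh-S)=0$. The union of the spaces $V_N$ is dense in $H_+$. By C\'ea's lemma, $B_N^{-1}$ and its adjoint converge strongly to $B^{-1}$ and its adjoint, uniformly in $z$ and ${\bm k}$.

Let $K_N\to K$ in norm. Because $K$ is compact, $B_N^{-1}K_N$ and $B_N^{-1}K_NB_N^{-1}$ converge in norm. Wherever $B-K$ is invertible, the Galerkin inverse of $B-K_N$ thus exists for large $N$, is uniformly bounded, and equals
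\begin{equation}
\label{D1}
B_N^{-1}+(1-B_N^{-1}K_N)^{-1}B_N^{-1}K_NB_N^{-1}.
\end{equation}
The second term converges in norm.

Apply this first at $z=0$ and ${\bm k}=0$, on the subspace of isotropic functions of zero mass. There $\Lambda$ is invertible by (S1). Choose isotropic functions $\widetilde f_N\in V_N$ of unit mass that tend to $f$ in $H_+$. Then $Q(\widetilde f_N,\widetilde f_N)\to0$ in $H_-$, and the linearization at $\widetilde f_N$ has a uniformly bounded Galerkin inverse. By Lemma \ref{l1}(a) and the contraction principle, $\Pi_NQ(f_N,f_N)=0$ has a solution with $\|f_N-\widetilde f_N\|_+\to0$.

Now let $K_N-\nu$ be the linearization at $f_N$, so that $K_N\to K$. Integrate Eq.\ (\ref{D1}) over $\Gamma$. Its first term is analytic inside $\Gamma$ and drops out. The projectors of the truncated problem therefore converge to $P({\bm k})$ in norm, uniformly on a complex ball of wave vectors, and have rank $d+2$ for large $N$. By Eq.\ (\ref{C2}), the corresponding $\Psi_N$ and $G_N$ converge uniformly on a ball. Cauchy's formula gives the convergence of all their Taylor coefficients, which proves Theorem \ref{t3}.

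\section{The weakly inelastic gas}
\label{apE}

Let $\Lambda_e$ be the linearized elastic operator at $M$. It is self-adjoint in $H$, and its null space is spanned by $M$, ${\bm c}M$, and $\chi_0=(c^2-d/2)M$. Let $P_e$ be the orthogonal projector onto this space, and $h_\perp=(1-P_e)h$. The coercivity estimate for elastic hard spheres \cite{Mou06} is
\begin{equation}
\label{E1}
-(h,\Lambda_eh)\geq\gamma\|h_\perp\|_+^2 .
\end{equation}

\emph{Steady state.} Put $\Delta=\varepsilon D$ with $1/2\leq D\leq1$, so that $\delta\leq2\varepsilon$. Differentiating the integral in Eq.\ (\ref{A3}) with respect to $\varepsilon$ produces only polynomial factors. Hence $\|Q(M,M)\|_-\leq C\varepsilon$. In the same way, $\|Q(M,\chi_0)+Q(\chi_0,M)\|_-\leq C\varepsilon$.

By Appendix \ref{apA}, the linearization at $M$ tends to $\Lambda_e$ in norm as $\varepsilon\to0$. Equation (\ref{E1}) and the contraction principle give an isotropic solution $f=M+h$ of $(1-P_e)Q(f,f)=0$, with $P_eh=0$ and $\|h\|_+\leq C\varepsilon$. This solution is continuous in $D$.

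Only the energy balance remains to be imposed. By Eq.\ (\ref{2.4}), $\int c^2Q$ is $\varepsilon$ times a uniformly bounded bilinear form on $H$. On a Maxwellian whose temperature is $\vartheta$ times that of $M$, it equals
\begin{equation}
\label{E2}
\frac{d\,\omega_d}{2}\,\varepsilon\left(\sqrt{\frac\pi2}\,D\vartheta-\vartheta^{3/2}\right)+O(\varepsilon^2).
\end{equation}
The same expression with $\vartheta=1$ holds for $f$. By the intermediate value theorem, it vanishes at some $D=\sqrt{2/\pi}+O(\varepsilon)$. Any unscaled velocity parameter is then matched by the choice of $v_0$.

To see that $f\geq0$, let $f^\pm$ be its positive and negative parts. Then $\nu[f]\geq\gamma\jc$ and
\[
\nu f^-\leq Q^+(f^+,f^-)+Q^+(f^-,f^+).
\]
Suppose that $f^-\neq0$ along a sequence $\varepsilon\to0$. The set where $f<0$ has $M$-measure at most $\|f-M\|^2$, so $U=f^-/\|f^-\|_+$ tends weakly to zero. Lemma \ref{l1}(b) gives $\|\nu U\|_-\to0$, a contradiction. Thus $f$ is one of the states described in Theorem \ref{t1}.

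\emph{Spectrum.} Since $\Lambda\to\Lambda_e$ in norm, $\Gamma$ in Eq.\ (\ref{C1}) may be taken to be a fixed circle around the origin, inside the elastic spectral gap. The projector $P({\bm k})$ then has rank $d+2$ and is analytic on a ball independent of $\varepsilon$. It tends to $P_e$ as $\varepsilon,k\to0$.

The range of $P(0)$ contains $f$ and ${\bm\partial}f$. Its elements of zero mass and momentum form an invariant line, spanned by $P(0)\chi_0$. Because $\|\Lambda\chi_0\|_-\leq C\varepsilon$, the resolvent identity gives $P(0)\chi_0=\chi_0+O(\varepsilon)$ in $H_+$. This is the real eigenfunction $\chi$, up to normalization. Its eigenvalue follows from $\lambda=Z[\chi]$ and the derivative of Eq.\ (\ref{E2}) at $\vartheta=1$. The result is $\lambda=\omega_d\varepsilon/2+O(\varepsilon^2)$, which is positive. Conditions (S1) and (S2) follow.

The Taylor coefficients of $\Psi$ are bounded uniformly in $\varepsilon$, and $|Z[h]|\leq C\varepsilon\|h\|$. Hence $\zeta_1$, $\zeta_T$, and $\zeta_n$ are $O(\varepsilon)$, and Eq.\ (\ref{4.7}) gives $\tau$. This proves part (i). Also, $\eta$ and $\kappa$ tend to their positive elastic values, and $\mu\to0$.

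\emph{Small wave numbers.} Take ${\bm k}$ along the $x$ axis. The matrix $G$ differs from that of Eqs.\ (\ref{4.1})--(\ref{4.3}) by $O(k^3)$, uniformly in $\varepsilon$. With $A=(2/d+\zeta_1)^{-1}$, define
\[
V(a)=|\rho|^2+2|{\bm w}|^2+A|\theta|^2+bk\,{\rm Im}(\rho^*w_x).
\]
Along $\partial_sa=Ga$, the terms of first order in $k$ cancel. Since $\lambda>0$,
\begin{align*}
\dot V\leq{}&-k^2\left[4\eta|{\bm w}|^2+2AD_\theta|\theta|^2-2A|D_\rho|\,|\rho|\,|\theta|\right]\\
&+bk^2\left[|{\bm w}|^2-\tfrac12|\rho|^2+\tfrac12|\rho|\,|\theta|\right]+Ck^3|a|^2 .
\end{align*}
Choose $b>0$ small. As $D_\rho\to0$ with $\varepsilon$, this gives $\dot V\leq-\gamma k^2|a|^2$ for $k\leq k_1$, provided $k_1$ and $\varepsilon$ are small.

The remainder $U=[1-P({\bm k})]h$ also solves Eq.\ (\ref{2.7}). Its hydrodynamic part $P_eU=[P_e-P({\bm k})]U$ is small compared with $\|U\|_+$. Equation (\ref{E1}) therefore gives $\partial_s\|U\|^2\leq-\gamma\|U\|_+^2$. This proves Eq.\ (\ref{6.3}), with $a_0={\cal M}P({\bm k})h(0)$. Moreover, the form $Y_{\bm k}=V({\cal M}Ph)+\|U\|^2$ is equivalent to $\|h\|^2$ and satisfies
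\begin{equation}
\label{E3}
\dot Y_{\bm k}\leq-\frac{\gamma k^2}{1+k^2}\|h\|_+^2 .
\end{equation}

\emph{Other wave numbers.} Following Kawashima's method of compensating functions \cite{Kaw90}, put
\[
X={\rm Im}\Big(\sum_jw_j^*{\sf P}_{xj}+\theta^*q_x+b\rho^*w_x\Big).
\]
Consider first the elastic equation. The moments ${\sf P}$ and ${\bm q}$ are $O(\|h_\perp\|)$. Up to terms bounded by $C(1+k)\|h_\perp\|$, they obey
\[
\dot{\sf P}_{xx}=-ik\frac{d-1}{d}w_x,\qquad\dot{\sf P}_{xj}=-\frac{ik}{2}w_j\quad(j\neq x),\qquad\dot q_x=-ik\frac{d+2}{4}\theta .
\]
Together with the balance equations, these give, for small $b>0$,
\[
\dot X\leq-\gamma k\|P_eh\|^2+C(1+k)\|h\|\,\|h_\perp\| .
\]
By Eq.\ (\ref{E1}), the form $Y_{\bm k}=\|h\|^2+b'kX/(1+k^2)$ satisfies Eq.\ (\ref{E3}) for small $b'>0$. Replacing $\Lambda_e$ by $\Lambda$ adds a term $o(1)\|h\|_+^2$ as $\varepsilon\to0$, uniformly in $k$. For $k\geq k_1$, this term is absorbed by taking $\alpha_0$ close enough to unity. Thus Eq.\ (\ref{E3}) holds for all ${\bm k}$, and part (ii) follows.

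\emph{Nonlinear stability.} In the box, the nonzero wave numbers satisfy $k\geq2\pi/L$. The mode ${\bm k}=0$ has $\rho=0$ and ${\bm w}=0$, so that $\dot V=-2\lambda V$ for it. Denote the norm in part (iii) by $\|h\|_j$, and its versions built on $H_\pm$ by $\|h\|_{j,\pm}$.

The forms $Y_{\bm k}$ are bounded on $H_+\times H_-$, uniformly in ${\bm k}$. Add to the linear equation a source $S$ with no net mass or momentum. Then $Y=\sum_{\bm k}(1+k^2)^jY_{\bm k}$ satisfies
\begin{equation}
\label{E4}
\dot Y\leq-\gamma'\|h\|_{j,+}^2+C\|h\|_{j,+}\|S\|_{j,-},
\end{equation}
where $\gamma'>0$ depends on $L$ and $\alpha$. Lemma \ref{l1}(a) and the Sobolev product estimate for $j>d/2$ give
\[
\|Q(h_1,h_2)\|_{j,-}\leq C\|h_1\|_{j,+}\|h_2\|_j .
\]
Hence the map that takes $h$ to the linear solution with source $Q(h,h)$ is a contraction on a small ball for the norm
\[
\sup_s\|h\|_j+\left(\int_0^\infty ds\,\|h\|_{j,+}^2\right)^{1/2}.
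\]
For its fixed point, Eq.\ (\ref{E4}) gives $\dot Y\leq-(\gamma'-C\sqrt Y)\|h\|_{j,+}^2$, and $Y$ decays exponentially. This proves part (iii).

\end{document}
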